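# The Dong–Kim theorem for $p$-Laplace type equations and obstacle problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of $p$-Laplace type equations and systems, $1<p<\infty$, are $C^1$ when the coefficients and the divergence-form datum have Dini mean oscillation in the $L^1$ sense. This settles a problem left open by Hästö, Lee and Ok. The same holds for the obstacle problem with an arbitrary $C^1$ obstacle. For general nonlinearities the theorem holds when $D_\xi a$ is Dini continuous in $\xi$, and it can fail when $D_\xi a$ has modulus $1/\log(1/t)$. For the $p$-Laplacian we go beyond Dini mean oscillation: data in $B^0_{\infty,1}$ with square-Dini mean oscillation suffice, and the exponent $2$ is sharp for $p\ne2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. We study weak solutions $u\in W^{1,p}_{loc}(\Omega;\mathbb R^N)$ of
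$$\operatorname{div}a(x,Du)=\operatorname{div}F,\qquad F\in L^{p'}_{loc}.\tag{1.1}$$
For $N=1$ we also study the obstacle problem: $u\ge\psi$ and
$$\int(a(x,Du)-F)\cdot D(\varphi-u)\ge0\tag{1.2}$$
for all $\varphi\ge\psi$ such that $\varphi-u\in W^{1,p}$ has compact support. The model is
$$a(x,\xi)=(\xi A(x)\cdot\xi)^{\frac{p-2}2}\,\xi A(x),\tag{1.3}$$
with $A$ a bounded, symmetric, uniformly elliptic $n\times n$ matrix.

For a map $f$ with values in a normed space and $B=B_r(x)$, put
$$\omega_q(f;x,r)=\Big(\frac1{|B|^2}\int_B\int_B|f(y)-f(z)|^q\,dy\,dz\Big)^{1/q},\qquad \mathbf P_q(f;x,R)=\int_0^R\omega_q(f;x,r)\frac{dr}r.$$
Up to a factor $2$, $\omega_q$ is the usual $L^q$ mean oscillation. We write $f\in\mathsf{DMO}_q$ if $\mathbf P_q(f;x,R)\to0$ as $R\to0$, locally uniformly in $x$. The customary definition takes the supremum in $x$ inside the integral and implies ours. Our counterexamples satisfy the customary versions of all conditions.

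### Previous results

- For linear equations, Dong and Kim [DK] proved that $A,F\in\mathsf{DMO}_1$ implies $u\in C^1$.
- For $p\neq2$, Kuusi and Mingione [KM] treated Dini continuous coefficients. Hästö, Lee and Ok [HLO] treated $F=0$ and coefficients in $\mathsf{DMO}_q$ with $q>2$, also for nonstandard growth. They note that the Dong–Kim implication was open for the $p$-Laplacian even with a scalar coefficient, and suggest that their result is close to optimal in the nonlinear case. Xu and Zhao [XZ] treat measure data under an $L^2$-mean Dini condition. The class $\mathsf{DMO}_1$ is strictly larger than the union of the classes with $q>1$; see the appendix of [H].
- For $A=I$, Breit, Cianchi, Diening, Kuusi and Schwarzacher [BCDKS] bounded $|Du(x)|^{p-1}$ by an average plus $\mathbf P_{p'}(F;x,R)$.
- For (1.2)–(1.3), Lee and Ok [LO] proved $u\in C^1$ for $A\in\mathsf{DMO}_{2+\kappa}$. They require $F$ and $|D\psi|^{p-2}D\psi$ to lie in $\mathsf{DMO}_{2+\kappa}$ if $p\le2$, and to have $\omega_{p'}^{p'/2}$ Dini if $p>2$. Obstacles whose gradient has a general modulus of continuity have been treated for uniformly elliptic operators with regular coefficients [CK, Li].

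### Structure conditions

Fix $L\ge1$, $\alpha\in(0,1)$ and a concave nondecreasing function $\sigma$ with $\sigma(0+)=0$. Let $\mathcal A$ be the class of continuous maps $b:\mathbb R^{N\times n}\to\mathbb R^{N\times n}$, of class $C^1$ away from $0$, with $b(0)=0$ and the following properties.

- **(A1)** $|Db(\xi)|\le L|\xi|^{p-2}$ and $Db(\xi)z\cdot z\ge L^{-1}|\xi|^{p-2}|z|^2$.
- **(A2)** $|Db(\xi+z)-Db(\xi)|\le|\xi|^{p-2}\sigma(|z|/|\xi|)$ for $|z|\le|\xi|/2$.
- **(A3)** Every weak solution $v\in W^{1,p}(B_r)$ of $\operatorname{div}b(Dv)=0$ satisfies
$$\sup_{B_{r/2}}|Dv|+r^\alpha[Dv]_{C^\alpha(B_{r/2})}\le L\|Dv\|_{p,B_r}.$$

Here $\langle f\rangle_B$ is the average over $B$, and $\|f\|_{s,B}=\langle|f|^s\rangle_B^{1/s}$.

For $N=1$, (A3) follows from (A1), with suitable constants, by the classical $C^{1,\alpha}$ theory; see [An, Theorem 4.1]. For (1.3) it holds for every $N$, by a linear change of variables and [U, DSV].

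We always assume that $a$ is measurable in $x$ and $a(x,\cdot)\in\mathcal A$. Oscillations of $x\mapsto a(x,\cdot)$ are measured in the norm $\|b\|=\sup_{\xi\ne0}|b(\xi)|/|\xi|^{p-1}$. For (1.3), one can take $\sigma(t)=Ct$, and $\omega_q(a)\le C\omega_q(A)$.

We call $q\geq1$ **admissible** if $q>1$, or if $q=1$ and $\int_0^1\sigma(t)\,dt/t<\infty$.

### New results

**Theorem 1.** *Let $q$ be admissible and $a,F\in\mathsf{DMO}_q$.*

1. *Every weak solution of (1.1) is in $C^1(\Omega)$.*
2. *If $N=1$ and $\psi\in C^1(\Omega)$, every solution of (1.2) is in $C^1(\Omega)$.*

*In particular, both statements hold for (1.3) with $A,F\in\mathsf{DMO}_1$, for every $1<p<\infty$.*

The hypothesis on $\psi$ is optimal: for $A=I$ and $F=0$, every concave $\psi$ solves its own obstacle problem.

Behind Theorem 1 is an estimate that only needs information at one point. The coefficients may be merely measurable elsewhere.

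**Theorem 2.** *Let $q\le\min\{p,p'\}$ be admissible, and put*
$$\mathbf S_q(F;x,R)=\Big(\int_0^R\omega_{p'}(F;x,r)^{p'/q}\frac{dr}r\Big)^{q/p'}.$$
*There are $\delta_*,C>0$, depending only on $n,N,p,q,L,\alpha,\sigma$, with the following property. If $u$ solves (1.1), $B_{2R}(x)\Subset\Omega$ and $\mathbf P_q(a;x,2R)\le\delta_*$, then*
$$\sup_{r\le R}\|Du\|_{p,B_r(x)}^{p-1}\le C\Big(\|Du\|_{p,B_R(x)}^{p-1}+\mathbf P_q(F;x,2R)+\mathbf S_q(F;x,2R)\Big).$$
*Whenever the three potentials are finite, $x$ is an $L^p$ Lebesgue point of $Du$.*

Since $(\mathbf P_1+\mathbf S_1)(F;x,R)\le C\,\mathbf P_{p'}(F;x,2R)$, this improves the potential in [BCDKS] even for $A=I$.

Admissibility cannot be dropped: the Dong–Kim theorem is false for general $C^1$ nonlinearities.

**Theorem 3.** *Let $n=p=2$ and $N=1$. There is a uniformly convex, $2$-homogeneous function $W$ such that $b=DW$ satisfies (A1)–(A3), with $\sigma(t)=C/\log(1/t)$ for small $t$, and the following holds. There are a vector field $F\in\mathsf{DMO}_1$, a matrix field $M\in\mathsf{DMO}_1$ with $\|M\|_\infty$ as small as we wish, and $u\in W^{1,2}_{loc}(\mathbb R^2)$ with $Du$ unbounded near $0$, such that*
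$$\operatorname{div}b(Du)=\operatorname{div}F\qquad\text{and}\qquad\operatorname{div}\big(b(Du)-M(x)Du\big)=0.$$

For the model operator, on the other hand, less than $\mathsf{DMO}_1$ is enough. Using Wilson's test functions [W], put
$$\beta(f;x,r)=\sup_\varphi\Big|\int_{B_1} f(x+ry)\varphi(y)\,dy\Big|,$$
where $\operatorname{supp}\varphi\subset\overline B_1$, $\int\varphi=0$ and $[\varphi]_{C^{1/2}(\mathbb R^n)}\le1$.

**Theorem 4.** *Let $a$ be given by (1.3).*

1. *Both conclusions of Theorem 1 hold if $A,F$ are continuous and, for $f=A$ and $f=F$,*
$$\int_0^R\big[\beta(f;x,r)+\omega_2(f;x,r)^2\big]\frac{dr}r\to0\quad\text{as }R\to0,\text{ locally uniformly in }x.\tag{1.4}$$
*This holds if $f\in\mathsf{DMO}_1$. It also holds if $f\in B^0_{\infty,1}(\mathbb R^n)$ and $\int_0^1\sup_x\omega_2(f;x,r)^2\,dr/r<\infty$.*

2. *Let $p\ne2$, $n=2$, $N=1$ and $A=I$. There is $F\in B^0_{\infty,1}$, with $\int_0^1\sup_x\omega_2(F;x,r)^s\,dr/r<\infty$ for every $s>2$, such that (1.1) has a solution whose gradient is unbounded near $0$.*

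For example, $\sum_jj^{-5/4}\cos(2^jx_1)$ satisfies (1.4), while its mean oscillation is of order $|\log r|^{-3/4}$ and is not Dini. For the Laplacian, $F\in B^0_{\infty,1}$ alone gives $u\in C^1$, so part 2 is a nonlinear effect. Square-Dini conditions on the modulus of continuity occur in the linear theory of Maz'ya and McOwen [MM].

All our results are interior and concern standard $p$-growth.

### The method

We iterate two excess quantities at once. The first is the energy excess. It is quadratic, so it is summable over scales as soon as $\omega_2^2$ is, and $\omega_2^2\le C\omega_1$ for bounded data. It does not control the drift of $Du$, but it does control the large part of the linearization error. The drift is then controlled by a weak-$L^1$ excess for the linearized equation, using the weak type $(1,1)$ idea of [DK].

The distinction between degenerate and nondegenerate scales is as in [KM, BCDKS]. The use of Harnack's inequality at contact points is classical; see [CK, ALS].

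## 2. Three lemmas

In Sections 2 and 3, $q\le\min\{p,p'\}\le2$ is admissible. Constants depend on $n,N,p,q,L,\alpha,\sigma$, and subscripts show further dependence. Put
$$\mathcal E(\xi,\eta)=\big||\xi|^{\frac{p-2}2}\xi-|\eta|^{\frac{p-2}2}\eta\big|^2,\qquad\Phi(t)=(1+t)^{p-2}t^2,\qquad\Phi^*(t)=(1+t)^{p'-2}t^2.$$
The function $\Phi$ is increasing, convex and doubling. The following facts are standard (see [BCDKS, §2]). For $b\in\mathcal A$ we have $|b(\xi)|\le C|\xi|^{p-1}$ and
$$\mathcal E(\xi,\eta)\simeq(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\le C(b(\xi)-b(\eta))\cdot(\xi-\eta).\tag{2.1}$$
Moreover,
$$\mathcal E(\eta,\xi)\simeq\Phi(|\eta-\xi|)\ \text{ if }\tfrac14\le|\xi|\le4,\qquad st\le h\Phi(t)+C_h\Phi^*(s)\ \text{ for }h>0.\tag{2.2}$$
If $\|f\|_{p,B},\|g\|_{p,B}\le M$, Hölder's inequality gives
$$\|f-g\|_{p,B}^p\le C_M\langle\mathcal E(f,g)\rangle_B^{\min\{1,p/2\}}.\tag{2.3}$$

In the next two lemmas $u\in W^{1,p}(B_1)$ solves (1.1), $b\in\mathcal A$, and
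$$\theta(x)=\|a(x,\cdot)-b\|\le C,\qquad H=|F-\langle F\rangle_{B_1}|,\qquad J=\langle\theta^2+\Phi^*(H)\rangle_{B_1}.\tag{2.4}$$

**Lemma 2.1 (comparison).** *Let $|\xi|\le2$, $\langle\mathcal E(Du,\xi)\rangle_{B_1}\le1$ and $0<h<1/4$. There is $\rho\in[1/2,1]$ such that the solution $v\in u+W_0^{1,p}(B_\rho)$ of $\operatorname{div}b(Dv)=0$ satisfies $\|Dv\|_{p,B_\rho}\le C$ and*
$$\int_{B_\rho}\mathcal E(Du,Dv)\le Ch\int_{B_1}\mathcal E(Du,\xi)+C_h\int_{B_1}\theta^2+C\int_{B_\rho}H|Du-Dv|.$$

*Proof.* By the pigeonhole principle, some $\rho=1-jh\ge1/2$, with $j\ge 0$ an integer, satisfies
$$\int_{B_\rho\setminus B_{\rho-h}}\mathcal E(Du,\xi)\le2h\int_{B_1}\mathcal E(Du,\xi).$$
Testing the equation for $v$ with $u-v$ gives $\|Dv\|_{p,B_\rho}\le C\|Du\|_{p,B_\rho}\le C$.

Let $m=\min\{|Du|,|Dv|\}$. At each point, insert either $b(Du)$ or $a(x,Dv)$ and use (2.1). This gives
$$(a(x,Du)-b(Dv))\cdot(Du-Dv)\ge c\,\mathcal E(Du,Dv)-\theta m^{p-1}|Du-Dv|.$$
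If $p\ge2$ or $|Du|+|Dv|\le4m$, then $\mathcal E(Du,Dv)\ge c'm^{p-2}|Du-Dv|^2$. In the remaining case, $\mathcal E(Du,Dv)\ge c'|Du-Dv|^p$ and $\theta^{p'}\le C\theta^2$. In both cases Young's inequality bounds the last term by $\frac c2\mathcal E(Du,Dv)+C\theta^2m^p$. Testing both equations with $u-v$, we obtain
$$\int_{B_\rho}\mathcal E(Du,Dv)\le C\int_{B_\rho}\theta^2m^p+C\int_{B_\rho}H|Du-Dv|.$$
On $B_{\rho-h}$, (A3) gives $m^p\le|Dv|^p\le Ch^{-n}$. On the annulus, $\theta^2m^p\le\theta^2|Du|^p\le C\theta^2+C\mathcal E(Du,\xi)$. The choice of $\rho$ finishes the proof. ∎

**Lemma 2.2 (energy decay).** *For $0<\tau\le1/8$ there is $\varepsilon_\tau>0$ with the following property. If $1/2\le|\xi|\le2$, $E=\langle\Phi(|Du-\xi|)\rangle_{B_1}$ and $E+J\le\varepsilon_\tau$, then*
$$\inf_{\xi'}\langle\Phi(|Du-\xi'|)\rangle_{B_\tau}\le C\tau E+C_\tau J.$$

*Proof.* Apply Lemma 2.1 with $h=h_0\tau^{n+1}$. By (2.2),
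$$H|Du-Dv|\le H|Du-\xi|+H|Dv-\xi|\le Ch\big(\mathcal E(Du,\xi)+\mathcal E(Du,Dv)\big)+C_h\Phi^*(H).$$
For a small structural $h_0$ we can absorb the term with $\mathcal E(Du,Dv)$. Thus
$$\int_{B_{1/2}}\mathcal E(Du,Dv)\le C\tau^{n+1}E+C_\tau J,\qquad\int_{B_{1/2}}\Phi(|Dv-\xi|)\le CE+C_\tau J.\tag{2.5}$$
By (A3), $[Dv]_{C^\alpha(B_{1/4})}\le C$. Hence $|Dv-\xi|\le1/8$ on $B_{1/4}$ if $\varepsilon_\tau$ is small.

On this ball $Db(Dv)$ is uniformly elliptic and, by (A2), has a structural modulus of continuity. By difference quotients, each $z=\partial_iv-\xi e_i$ is a $W^{1,2}_{loc}$ solution of $\operatorname{div}(Db(Dv)Dz)=0$. The interior Hölder estimate for linear systems with continuous coefficients gives
$$[Dv]^2_{C^{1/2}(B_{1/8})}\le C\int_{B_{1/4}}|Dv-\xi|^2\le CE+C_\tau J.$$
On $B_\tau$ we have $\Phi(|Du-Dv(0)|)\le C\mathcal E(Du,Dv)+C|Dv-Dv(0)|^2$. Average this and use (2.5). ∎

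Define
$$\|f\|_{X(B)}=\begin{cases}\|f\|_{q,B},&q>1,\\[2pt] \sup_{t>0}\,t\,|B\cap\{|f|>t\}|/|B|,&q=1.\end{cases}$$
This is a quasi-norm, and $c\|f\|_{1/2,B}\le\|f\|_{X(B)}\le\|f\|_{q,B}$. The next lemma is essentially from [DK].

**Lemma 2.3 (linear decay).** *Let $\mathbb L$ be a constant tensor with $|\mathbb L|\le C$ and $\mathbb Lz\cdot z\ge c|z|^2$. Suppose $\operatorname{div}(\mathbb LDw)=\operatorname{div}g$ in $B_1$, where $Dw,g\in L^{\min\{p,p'\}}(B_1)$. Then for $\tau\le1/2$,*
$$\inf_{\xi'}\|Dw-\xi'\|_{X(B_\tau)}\le C\tau\|Dw\|_{X(B_1)}+C\tau^{-n}\|g\|_{q,B_1}.$$

*Proof.* Solve $\operatorname{div}(\mathbb LDz)=\operatorname{div}(g1_{B_1})$ in $\mathbb R^n$ by convolution with the fundamental solution. The Calderón–Zygmund theorem, in its weak type form if $q=1$, gives $\|Dz\|_{X(B_1)}\le C\|g\|_{q,B_1}$. The map $v=w-z$ solves the homogeneous constant coefficient system. Therefore
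$$\sup_{B_{1/2}}|D^2v|\le C\|Dv\|_{1/2,B_1}\le C\|Dw\|_{X(B_1)}+C\|g\|_{q,B_1}.$$
Take $\xi'=Dv(0)$. ∎

## 3. The iteration

Let $u$ solve (1.1) and let $B_{2R}(x)\Subset\Omega$. Balls are centred at $x$. For $\lambda>0$ put $F_\lambda=\lambda^{1-p}F$ and
$$d_\lambda(r)=\omega_q(a;x,r)+\omega_q(F_\lambda;x,r)+\omega_{p'}(F_\lambda;x,r)^{p'/q},\qquad\mathcal D_\lambda(x,R)=\int_0^{2R}d_\lambda(r)\frac{dr}r.$$
The quantity $\mathcal D_\lambda(x,R)$ increases with $R$ and decreases with $\lambda$. Also $d_\lambda(r)\le Cd_\lambda(r')$ for $r\le r'\le2r$. Hence, for $t\le1$ and $\tau\le1/2$,
$$\mathcal D_{t\lambda}\le t^{-2p}\mathcal D_\lambda,\qquad\sum_{k\ge0}d_\lambda(\tau^kR)\le C\mathcal D_\lambda(x,R).\tag{3.1}$$

Replacing $u,a,F$ by
$$\frac{u(x+Ry)}{\lambda R},\qquad\lambda^{1-p}a(x+Ry,\lambda\xi),\qquad F_\lambda(x+Ry)$$
preserves (A1)–(A3) and reduces matters to $x=0$, $R=\lambda=1$. We call this *normalizing*.

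After normalizing, choose for each $B_r$ a frozen field $b=a(z,\cdot)$, $z\in B_r$, with $\|\theta\|_{q,B_r}\le\omega_q(a;0,r)$. Here $\theta,H,J$ are defined on $B_r$ as in (2.4). Since $\theta^2\le C\theta^q$ and $\Phi^*(H)\le C(H^q+H^{p'})$, we have
$$J\le Cd_1(r)^q.\tag{3.2}$$

The main step shows that a gradient which is close to a nonzero matrix stays close to it at all smaller scales.

**Proposition 3.1.** *For every $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. If $\xi\neq0$,*
$$\|Du-\xi\|_{p,B_R}\le\delta|\xi|\quad\text{and}\quad\mathcal D_{|\xi|}(x,R)\le\delta,$$
*then $\|Du-\xi\|_{p,B_r}\le\varepsilon|\xi|$ for all $r\le R$.*

*Proof.* Normalize so that $|\xi|=1$. Let $\tau\le1/8$ be fixed below. Write $B^k=B_{\tau^k}$ and $d_k=d_1(\tau^k)$, so that $\sum d_k\le C\delta$. Let $b_k,\theta_k,H_k$ be the objects chosen above on $B^k$.

Let $\xi_k$ be an entrywise median of $Du$ on $B^k$, and put
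$$E_k=\langle\Phi(|Du-\xi_k|)\rangle_{B^k},\qquad Y_k=\|Du-\xi_k\|_{X(B^k)}.$$
For any $\xi'$, we have $|Du-\xi'|\ge c|\xi_k-\xi'|$ on at least half of $B^k$. Therefore
$$E_k\le C\inf_{\xi'}\langle\Phi(|Du-\xi'|)\rangle_{B^k},\qquad Y_k\le C\inf_{\xi'}\|Du-\xi'\|_{X(B^k)}.\tag{3.3}$$
Since $\langle\Phi(|Du-\xi|)\rangle_{B_1}\le C\delta^{\min\{2,p\}}\le C\delta^q$, we also have
$$|\xi_0-\xi|+Y_0+E_0^{1/q}\le C\delta,\qquad|\xi_{k+1}-\xi_k|\le C_\tau Y_k.\tag{3.4}$$

Call $k$ *good* if $|\xi_k-\xi|\le1/2$ and $E_k\le\varepsilon_\tau/2$. In Steps 1 and 2, $k$ is good.

*Step 1: the energy.* For small $\delta$, Lemma 2.2, (3.2) and (3.3) give
$$E_{k+1}\le C\tau E_k+C_\tau d_k^q.\tag{3.5}$$

*Step 2: linearization.* Put $w(y)=u(y)-\xi_ky$ and $\mathbb L=Db_k(\xi_k)$. Then $\operatorname{div}(\mathbb LDw)=\operatorname{div}g$ in $B^k$, where
$$g=F-\langle F\rangle_{B^k}+\big[b_k(Du)-a(y,Du)\big]-\big[b_k(Du)-b_k(\xi_k)-\mathbb LDw\big].$$
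Let $t=|Dw|$ and $0<s\le1/4$. Using (A2) where $t\le s$ and the growth bounds where $t>s$, we get
$$|g|\le H_k+C\theta_k+Ct\sigma(t)1_{\{t\le s\}}+C_s(t+t^{p-1})1_{\{t>s\}}.$$
Because $q\le\min\{p,p'\}$, for $t>s$ we have $(t+t^{p-1})^q\le C_st^p\le C_s\Phi(t)$. So the last term has $\|\cdot\|_{q,B^k}$ norm at most $C_sE_k^{1/q}$.

We claim that
$$\|t\sigma(t)1_{\{t\le s\}}\|_{q,B^k}\le\gamma(s)Y_k,\qquad\text{where }\gamma(s)\to0\text{ as }s\to0.$$
If $q>1$, take $\gamma=\sigma$. If $q=1$, the set $\{2^{-j-1}s<t\le2^{-j}s\}$ has relative measure at most $2^{j+1}Y_k/s$ in $B^k$. So we may take $\gamma(s)=2\sum_{j\ge0}\sigma(2^{-j}s)$, which tends to $0$ by the Dini condition.

Lemma 2.3 and (3.3) now give
$$Y_{k+1}\le\big(C\tau+C_\tau\gamma(s)\big)Y_k+C_{\tau,s}\big(E_k^{1/q}+d_k\big).\tag{3.6}$$

*Step 3: summation.* Put $Z_k=E_k^{1/q}$. Fix first $\tau$ and then $s$ so small that, for good $k$,
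$$Z_{k+1}\le\tfrac12Z_k+Cd_k,\qquad Y_{k+1}\le\tfrac12Y_k+C(Z_k+d_k).$$
Suppose that $0,\dots,m$ are good. Sum the first inequality, then the second, and use (3.4). This gives
$$\sum_{k\le m+1}(Z_k+Y_k)\le C\delta,\qquad|\xi_{m+1}-\xi|\le C\delta,$$
with $C$ independent of $m$. For small $\delta$, the index $0$ is good, and by induction all indices are good.

Consequently $\langle\mathcal E(Du,\xi)\rangle_{B^k}\le C\delta$ for all $k$. Intermediate radii cost a factor $\tau^{-n}$, and (2.3) completes the proof. ∎

**Lemma 3.2.** *There is $C_0\ge1$ such that for every $\varepsilon>0$ there are $\kappa,\delta\in(0,1)$ with the following property. If $\|Du\|_{p,B_R}\le\lambda$ and $\mathcal D_\lambda(x,R)\le\delta$, then*
$$\|Du-\xi\|_{p,B_{\kappa R}}\le\varepsilon\lambda\quad\text{for some $\xi$ with }|\xi|\le C_0\lambda.$$

*Proof.* Normalize and apply Lemma 2.1 with the matrix $0$. It gives
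$$\int_{B_{1/2}}\mathcal E(Du,Dv)\le Ch+C_hJ+C\|H\|_{p',B_1}.$$
By (3.1) and (3.2), $J\to0$ as $\delta\to0$, and hence also $\|H\|_{p',B_1}\to0$.

By (A3), $\xi=Dv(0)$ satisfies $|\xi|\le C_0$, and $|Dv-\xi|\le C\kappa^\alpha\le\varepsilon/2$ on $B_\kappa$ for a suitable $\kappa\le1/4$. Now choose $h$ and then $\delta$ so small that (2.3) gives $\|Du-Dv\|_{p,B_\kappa}\le\varepsilon/2$. ∎

**Proposition 3.3.** *There are $\delta_0,C_1>0$ such that $\|Du\|_{p,B_R}\le\lambda$ and $\mathcal D_\lambda(x,R)\le\delta_0$ imply $\|Du\|_{p,B_r}\le C_1\lambda$ for all $r\le R$.*

*Proof.* Let $\delta_1$ be given by Proposition 3.1 with $\varepsilon=1$. Let $\kappa,\delta_2$ be given by Lemma 3.2 with $\varepsilon=\delta_1/2$. Put $\delta_0=\min\{\delta_2,4^{-p}\delta_1\}$ and $r_j=\kappa^jR$.

If $\|Du\|_{p,B_{r_j}}\le\lambda$ for all $j$, we are done. Otherwise let $j\ge1$ be the first index for which this fails. For $r_j\le r\le R$ we have $\|Du\|_{p,B_r}\le\kappa^{-n/p}\lambda$.

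Lemma 3.2 on $B_{r_{j-1}}$ gives $\xi$ with $|\xi|\le C_0\lambda$ and $\|Du-\xi\|_{p,B_{r_j}}\le\delta_1\lambda/2$. The choice of $j$ forces $|\xi|\ge\lambda/2$. So Proposition 3.1 applies on $B_{r_j}$, and $\|Du\|_{p,B_r}\le2|\xi|\le2C_0\lambda$ for all $r\le r_j$. ∎

**Proposition 3.4 (stability).** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If*
$$|\xi|\le\lambda,\qquad\|Du-\xi\|_{p,B_R}\le\delta\lambda,\qquad\mathcal D_\lambda(x,R)\le\delta,$$
*then $\|Du-\xi\|_{p,B_r}\le\varepsilon\lambda$ for all $r\le R$.*

*Proof.* Let $t=\varepsilon/(2C_1+1)$ and take $\delta\le t$ small. If $|\xi|\ge t\lambda$, use Proposition 3.1 and (3.1). Otherwise $\|Du\|_{p,B_R}\le2t\lambda$. Proposition 3.3, with $2t\lambda$ in place of $\lambda$, then gives $\|Du-\xi\|_{p,B_r}\le(2C_1+1)t\lambda$. ∎

**Proof of Theorem 2.** We have
$$\mathcal D_\lambda(x,R)=\mathbf P_q(a)+\lambda^{1-p}\mathbf P_q(F)+\big(\lambda^{1-p}\mathbf S_q(F)\big)^{p'/q},$$
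with all potentials evaluated at $(x,2R)$. Take $\delta_*=\delta_0/2$. The estimate follows from Proposition 3.3, applied with any $\lambda$ such that $\lambda^{p-1}>\|Du\|_{p,B_R}^{p-1}+C(\mathbf P_q(F)+\mathbf S_q(F))$, for a large $C$.

Suppose now that the potentials are finite. Then $\mathcal D_\lambda(x,r)\to0$ as $r\to0$ for each $\lambda$, and the estimate gives $M>0$ with $\|Du\|_{p,B_r}\le M$ for all small $r$. At a small radius, apply Lemma 3.2 with $\lambda=M$, and then Proposition 3.4 with $\lambda=C_0M$. For each $\varepsilon>0$ this produces $\xi_\varepsilon$ with $\|Du-\xi_\varepsilon\|_{p,B_r}\le\varepsilon$ for all small $r$. Then $|\xi_\varepsilon-\xi_{\varepsilon'}|\le\varepsilon+\varepsilon'$, and the limit of $\xi_\varepsilon$ is the $L^p$ Lebesgue value of $Du$ at $x$. ∎

**Proof of Theorem 1, part 1.** If $q>\min\{p,p'\}$, Hölder's inequality lets us replace $q$ by $\min\{p,p'\}>1$.

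The usual telescoping of averages gives, at Lebesgue points $x,y$ of a function $f$,
$$|f(x)-f(y)|\le C\mathbf P_1(f;x,4|x-y|)+C\mathbf P_1(f;y,4|x-y|).\tag{3.7}$$
So $F$ has a continuous representative. In particular it is locally bounded, and locally $\omega_{p'}(F)^{p'/q}\le C\omega_q(F)$. Hence, for each $\lambda$,
$$\mathcal D_\lambda(x,R)\to0\quad\text{as }R\to0,\text{ locally uniformly in }x.\tag{3.8}$$
As in the preceding proof, every point is an $L^p$ Lebesgue point of $Du$. Denote the Lebesgue value by $Du(x)$.

Fix $x$, and put $\xi=Du(x)$ and $\lambda=1+|\xi|$. For $y\to x$ and $R=|y-x|$,
$$\|Du-\xi\|_{p,B_R(y)}\le2^{n/p}\|Du-\xi\|_{p,B_{2R}(x)}\to0.$$
Proposition 3.4 at $y$, together with (3.8), gives $Du(y)\to\xi$. ∎

## 4. The obstacle problem

We prove part 2 of Theorem 1. Work in a fixed $\Omega'\Subset\Omega$. Constants may now depend on local bounds for $D\psi$ and $F$. Apply (3.7) to $a(\cdot,\xi)/|\xi|^{p-1}$ for rational $\xi\neq0$. This shows that, outside a null set, $x\mapsto a(x,\cdot)$ is locally uniformly continuous in the norm $\|\cdot\|$.

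*Step 1: linear growth at contact points.* Let $w=u-\psi\ge0$. The field $\tilde a(x,\zeta)=a(x,\zeta+D\psi)-F$ satisfies
$$\tilde a\cdot\zeta\ge c|\zeta|^p-C,\qquad|\tilde a|\le C|\zeta|^{p-1}+C.$$
For $k\ge0$ and a cutoff $0\le\eta\le1$, both $u-\eta^p(w-k)_+$ and $u+\eta^p(w-k)_-$ are admissible in (1.2). Young's inequality gives
$$\int\eta^p|D(w-k)_\pm|^p\le C\int|D\eta|^p(w-k)_\pm^p+C\big|\{\eta(w-k)_\pm>0\}\big|.\tag{4.1}$$
For $k<0$ this is trivial or follows from the case $k=0$.

Thus $w$ belongs to a De Giorgi class, and the rescalings $w(z+ry)/r$ belong to the same class. Nonnegative functions in this class are locally Hölder continuous and satisfy $\sup_{B_1}\le C(\inf_{B_1}+1)$ when defined on a fixed larger ball; see [DT] and [G, Chapter 7].

So the contact set $\mathcal Z=\{w=0\}$ is relatively closed. Using also (4.1) with $k=0$, for $z\in\mathcal Z\cap\Omega'$ and small $r$ the functions $w_{z,r}(y)=w(z+ry)/r$ satisfy
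$$\|w_{z,r}\|_{C^{\alpha'}(B_1)}+\|Dw_{z,r}\|_{p,B_1}\le C\tag{4.2}$$
for some $\alpha'>0$.

*Step 2: flatness at contact points.* Below, $o(1)$ tends to $0$ as $r\to0$, uniformly in $z\in\mathcal Z\cap\Omega'$. We claim that
$$r^{-1}\sup_{B_r(z)}w+\|Dw\|_{p,B_r(z)}=o(1).\tag{4.3}$$

Let $B=B_r(z)$. Choose $b=a(y_0,\cdot)$ with $\operatorname{ess\,sup}_{x\in B}\|a(x,\cdot)-b\|=o(1)$. Let $v\in u+W_0^{1,p}(B)$ solve $\operatorname{div}b(Dv)=0$. By (4.2), $\|Du\|_{p,B}+\|Dv\|_{p,B}\le C$.

The function $\zeta=(\psi-v)_+$ lies in $W_0^{1,p}(B)$. Since $D\psi$ is continuous,
$$\big\langle(b(D\psi)-b(Dv))\cdot D\zeta\big\rangle_B=\big\langle(b(D\psi)-b(D\psi(z)))\cdot D\zeta\big\rangle_B=o(1).$$
By (2.1) and (2.3), $\|D\zeta\|_{p,B}=o(1)$.

Test (1.2) with $v+\zeta=\max\{v,\psi\}$, extended by $u$ outside $B$. We may replace $F$ by $F-F(z)$. The result is $\langle b(Du)\cdot(Du-Dv)\rangle_B\le o(1)$. Subtracting the equation for $v$ and using (2.1) and (2.3) gives $\|Du-Dv\|_{p,B}=o(1)$.

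By (A3), for each fixed $\kappa\le1/2$,
$$\inf_\xi\|Du-\xi\|_{p,B_{\kappa r}(z)}\le C\kappa^\alpha+\kappa^{-n/p}o(1).$$
Since $\kappa$ is arbitrary and $D\psi$ is continuous, $\inf_\xi\|Dw_{z,r}-\xi\|_{p,B_1}=o(1)$.

Together with (4.2), this shows that any sequence $w_{z_j,r_j}$ with $r_j\to0$ has a subsequence converging uniformly and in $W^{1,p}(B_1)$ to an affine function. The limit is nonnegative and vanishes at $0$, so it is zero. This proves (4.3).

*Step 3: conclusion.* By (4.3), $u$ is differentiable at each $z\in\mathcal Z$, with $Du(z)=D\psi(z)$. In the open set $\Omega\setminus\mathcal Z$, $u$ solves (1.1) and so is $C^1$.

It remains to consider $y_j\notin\mathcal Z$ with $y_j\to z\in\mathcal Z$. Choose $z_j\in\mathcal Z$ with $\rho_j=|y_j-z_j|=\operatorname{dist}(y_j,\mathcal Z)$. Applying (4.3) on $B_{2\rho_j}(z_j)$ gives
$$\|Du-D\psi(z)\|_{p,B_{\rho_j/4}(y_j)}\to0.$$
The equation holds in $B_{\rho_j}(y_j)$. Proposition 3.4 and (3.8) therefore give $Du(y_j)\to D\psi(z)$. ∎

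## 5. Proof of Theorem 4, part 1

We first check the two sufficient conditions for (1.4). For $f\in\mathsf{DMO}_1$, use $\beta\le C\omega_1$ and $\omega_2^2\le(\operatorname{osc}f)\,\omega_1$. For $f\in B^0_{\infty,1}$, write $f=\sum_{j\ge0}f_j$ in Littlewood–Paley pieces, so that $\sum\|f_j\|_\infty<\infty$. Bernstein's inequality and the Hölder continuity of the test functions give, for $r\le1$,
$$\beta(f_j;x,r)\le C\|f_j\|_\infty\min\{2^jr,(2^jr)^{-1/2}\}.$$
Hence $\int_0^1\sup_x\beta(f;x,r)\,dr/r<\infty$.

Now assume (1.4). We repeat Section 3 with $q=1$, $m=\max\{2,p'\}$ and
$$d_\lambda=\beta(A)+\omega_2(A)^2+\beta(F_\lambda)+\omega_2(F_\lambda)^2+\omega_m(F_\lambda)^m.$$
Write $a(x,\xi)=\mathbf a(A(x),\xi)$, and on a ball $B$ freeze at $b=\mathbf a(\langle A\rangle_B,\cdot)$. Then (3.1), (3.2) and (3.8) still hold. Everything after Proposition 3.1 that leads to Theorem 1 uses only these facts, that proposition, and the continuity of the data. So it suffices to reprove Proposition 3.1.

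Fix $0\le\chi\in C_c^\infty(B_1)$ with $\int\chi=1$, and redefine
$$\xi_k=\int\chi(y)Du(\tau^ky)\,dy,\qquad Y_k=\tau^{-k}\inf_{l\text{ affine}}\|u-l\|_{1,B^k}.$$
The first inequality in (3.3) follows from Jensen's inequality, so (3.5) holds. Poincaré's inequality and integration by parts give (3.4). It remains to prove, for good $k$, the following replacement for (3.6):
$$Y_{k+1}\le C\tau Y_k+C_\tau(E_k+d_k).\tag{5.1}$$

Let $A_k=\langle A\rangle_{B^k}$, and define $w,\mathbb L$ as before. Then
$$\mathbf a(A,Du)=\mathbf a(A_k,\xi_k)+\mathbb LDw+\partial_A\mathbf a(A_k,\xi_k)(A-A_k)+\mathcal R,$$
where $|\mathcal R|\le C|A-A_k|^2+C\Phi(|Dw|)$. This is Taylor's formula where $|Dw|\le1/4$. Elsewhere, each term is bounded by $C\Phi(|Dw|)$.

So $\operatorname{div}(\mathbb LDw)=\operatorname{div}g$ with $g=F-\partial_A\mathbf a(A_k,\xi_k)(A-A_k)-\mathcal R$. The seminorm $\beta$ vanishes on constants and is bounded by a multiple of the $L^1$ average. Therefore
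$$\beta(g;0,\tau^k)\le C(d_k+E_k).$$

Rescale $B^k$ to $B_1$. Let $\eta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Let $\Gamma$ and $\Gamma^*$ be the fundamental solutions of $\operatorname{div}(\mathbb LD\,\cdot)$ and its adjoint, and put $z=\Gamma*(\eta\operatorname{div}g)$. For $|f|\le1$ supported in $B_1$,
$$\int z\cdot f=-\int g\cdot D\big(\eta\,(\Gamma^**f)\big).$$
The entries of $D(\eta\,(\Gamma^**f))$ are supported in $B_1$, have mean zero, and are bounded in $C^{1/2}$. Hence $\|z\|_{1,B_1}\le C\beta(g;0,1)$.

For every affine $l$, the map $u-z-l$ solves the homogeneous system in $B_{1/2}$. Thus
$$\sup_{B_{1/4}}|D^2(u-z)|\le C\big(Y_k+\beta(g;0,1)\big).$$
Comparing $u$ on $B_\tau$ with the first-order Taylor polynomial of $u-z$ at $0$ gives (5.1). ∎

## 6. The counterexamples

### 6.1 Gluing

We work in $\mathbb R^2$. Both examples consist of blocks, each of which raises the slope by one.

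Fix an integer $j\ge1$. Choose a smooth $\zeta:\mathbb R\to[j,j+1]$, equal to $j$ on $(-\infty,0]$ and to $j+1$ on $[1,\infty)$, with $\sqrt{\zeta'}\in C_c^\infty(0,1)$. For a large parameter $K$ put
$$t=t(x)=K^{-1}\log(1/|x|),\qquad\ell=e^{-2K}.$$
The function $\zeta$ and its derivatives are evaluated at $t(x)$. Constants may depend on $j$, and $o(1)$ refers to $K\to\infty$.

We will construct $u_j\in C^1(\mathbb R^2)$ and a Lipschitz field $F_j$, supported in $\{e^{-K}<|x|<1\}$, such that:

- $\operatorname{div}b(Du_j)=\operatorname{div}F_j$ and $|Du_j-\zeta e_1|\le1/2$;
- $u_j=jx_1$ near $\{|x|\ge1\}$, and $u_j=(j+1)x_1$ near $\{|x|\le e^{-K}\}$.

Given such blocks with $K=K_j\ge1$ and $\|F_j\|_\infty\le2^{-j}$, put $R_1=1$ and $R_{j+1}=e^{-K_j}R_j$. Define $u=x_1$ outside $B_1$, and
$$u(x)=R_ju_j(x/R_j)\ \text{ for }R_{j+1}\le|x|\le R_j,\qquad F(x)=\sum_jF_j(x/R_j).$$
On the $j$-th annulus, $j-\frac12\le|Du|\le j+2$. So $Du$ is unbounded near $0$, while $u\in W^{1,s}_{loc}$ for every finite $s$. The equation $\operatorname{div}b(Du)=\operatorname{div}F$ holds away from $0$. It extends across $0$, because $b(Du)-F\in L^2_{loc}$ and a point has zero $2$-capacity.

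It remains to make $F_j$ small in the relevant dilation-invariant seminorms.

### 6.2 Proof of Theorem 3

For small $|s|$ let $\Psi(s)=\pi|s|/\log(1/|s|)$. Let $\Theta(s)$ be $\int_0^s\Psi$ multiplied by a standard cutoff at a small scale $s_0$. Then $\|\Theta\|_{C^2}\le C/\log(1/s_0)$, and $\Theta''$ has modulus of continuity $C/\log(1/s)$. Put
$$W(\xi)=|\xi|^2\Big(\frac12-\Theta\big(\xi_2/|\xi|\big)\Big),\qquad b(\xi)=DW(\xi)=\xi+\mathcal N(\xi).$$
For small $s_0$, $D^2W$ is uniformly close to the identity, and $b$ has the stated structure. The map $\mathcal N$ is Lipschitz. Differentiating $W$ gives
$$\mathcal N(\xi)=-\Psi(\xi_2)\big(e_2+o(1)\big)\quad\text{as }\xi_2\to0,\tag{6.1}$$
uniformly for $\xi_1$ in compact subsets of $(0,\infty)$.

For any $U\in C^{2,1}_{loc}$, the pair
$$u=\partial_2U,\qquad F=(\Delta U)e_2+\mathcal N(Du)\tag{6.2}$$
solves $\operatorname{div}b(Du)=\operatorname{div}F$. We therefore want $\Delta U\approx\Psi(U_{22})$. The following periodic function makes this possible. Put $T=\frac12\log K$ and $Q=[-\frac12,\frac12]^2$.

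**Lemma 6.1.** *For large $K$ there is a $\mathbb Z^2$-periodic $w\in C^{2,1}$ with*
$$\|w\|_{C^{2,1}}\le CK^2,\qquad|D^2w|\le CKe^{-2\sqrt T},\qquad\int_Q|1+\Delta w|\le C,$$
*such that, for every fixed $C_*$,*
$$\int_Q\ \sup_{0\le\mu\le C_*,\ |c|\le C_*}\Big|\mu(1+\Delta w)-K\Psi\Big(\frac{\mu w_{22}+c}K\Big)\Big|\,dy=o(1).\tag{6.3}$$

*Proof.* Use polar coordinates $(s,\vartheta)$ in $Q$. Let $G$ be a periodic Green function, with $\Delta G=\delta_0-1$ on the torus. In $Q$ we have $G=\frac1{2\pi}\log s+G_0$ with $G_0$ smooth.

Let $P\in C^{2,1}$ be $2\pi$-periodic with $P''=|\cos2\vartheta|-2/\pi$. Let $\chi\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$. Put
$$\tilde w=G+\frac{\chi}{4\pi T}\big(\log^2s+\pi P(\vartheta)\big),\qquad\nu=T+\log s,\qquad s_1=e^{-T+\sqrt T}.$$
For $0<s\le1/4$ we have
$$\tilde w=\frac{\nu^2+\pi P(\vartheta)-T^2}{4\pi T}+G_0,\qquad1+\Delta\tilde w=\frac{|\cos2\vartheta|}{4Ts^2}.\tag{6.4}$$
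In particular, $|D^i\tilde w|\le C\nu T^{-1}s^{-i}+C$ for $s_1/4\le s\le1/4$ and $i=1,2,3$.

Remove the singularity by setting
$$w=c_0+(1-\chi(y/s_1))(\tilde w-c_0),\qquad c_0=\tilde w(s_1e_1).$$
Then $w=\tilde w$ for $s\ge s_1$, and $|D^iw|\le CT^{-1/2}s_1^{-i}$ on $B_{s_1}$ for $i=1,2,3$. Since $s_1^{-2}=Ke^{-2\sqrt T}$, the first three bounds follow.

In (6.3), all arguments of $\Psi$ are $o(1)$. On this range $\Psi$ has Lipschitz constant $o(1)$. We consider three regions.

On $\{s\ge1/4\}$, $1+\Delta w=O(1/T)$ and $|D^2w|\le C$. So the integrand is $o(1)$.

On $B_{s_1}$, the integrand is at most $C(1+|D^2w|)$, whose integral is $O(T^{-1/2})$.

On $\{s_1\le s\le1/4\}$, we have $\sqrt T\le\nu\le T$ and $Ks^2=e^{2\nu}$. Since $\partial_{22}\log s=s^{-2}\cos2\vartheta$, (6.4) gives
$$\frac{\mu w_{22}+c}K=\kappa\big(\mu\cos2\vartheta+O(T^{-1/2})\big)+O(1/K),\qquad\kappa=\frac{\nu e^{-2\nu}}{2\pi T}.$$
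Here $\log(1/\kappa)=2\nu(1+o(1))$, so $K\Psi(\kappa)=(1+o(1))/(4Ts^2)$. Also $\Psi(\kappa z)=\Psi(\kappa)(|z|+o(1))$ as $\kappa\to0$, uniformly for bounded $z$. Therefore, uniformly on this region,
$$K\Psi\Big(\frac{\mu w_{22}+c}K\Big)=\frac{\mu|\cos2\vartheta|+o(1)}{4Ts^2}+o(1).$$
Compare with (6.4), and use $\int_{s_1\le s\le1/4}(Ts^2)^{-1}dy\le C$. ∎

We now build the block. Let
$$U_0=x_1x_2\,\zeta+K^{-1}|x|^2\zeta'.$$
Direct differentiation gives
$$D\partial_2U_0=\zeta e_1+O(K^{-1}),\qquad\Delta U_0=K^{-1}m+O(K^{-2}),\qquad m=4\zeta'\Big(1-\frac{x_1x_2}{|x|^2}\Big).$$
Here $0\le m\le C$, $|D^im|\le Ce^{iK}$ for $i\le3$, and $|D^3U_0|\le Ce^K$. Put
$$U=U_0+K^{-1}\ell^2m(x)\,w(x/\ell),$$
and define $u_j,F_j$ by (6.2). Since $\ell=e^{-2K}$,
$$D^2U=D^2U_0+K^{-1}m\,(D^2w)(x/\ell)+O(K^{-2}),\qquad|D^3U|\le CK/\ell.$$
In particular $Du_j=\zeta e_1+O(e^{-2\sqrt T})$. Since $\mathcal N(\xi_1,0)=0$, the pair $u_j,F_j$ is a block for large $K$. Moreover,
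$$K\Delta U=m(1+\Delta w)+O(1/K),\qquad KU_{22}=mw_{22}+O(1).$$
By (6.1), $|F_j|\le2|\Delta U-\Psi(U_{22})|+o(1)|\Delta U|$. Lemma 6.1 now gives, uniformly over the grid squares $Q'=\ell(k+Q)$, $k\in\mathbb Z^2$,
$$\langle|F_j|\rangle_{Q'}=o(1/K),\qquad\|F_j\|_\infty\le Ce^{-2\sqrt T},\qquad\operatorname{Lip}F_j\le CK/\ell.\tag{6.5}$$
The matrix $M_j=F_j\otimes Du_j/|Du_j|^2$ satisfies $M_jDu_j=F_j$. It also satisfies (6.5), since $|Du_j|\ge1/2$ and $\operatorname{Lip}Du_j\le CK/\ell$.

For $f=F_j$ or $f=M_j$, which are supported in $B_1$, (6.5) implies
$$\sup_x\omega_1(f;x,r)\le\begin{cases}C\min\{Kr/\ell,\ e^{-2\sqrt T}\},&r\le\ell,\\[2pt] o(1/K)\min\{1,r^{-2}\},&r\ge\ell.\end{cases}$$
Consequently
$$\int_0^\infty\sup_x\omega_1(f;x,r)\frac{dr}r\le CTe^{-2\sqrt T}+o(1/K)(2K+1)=o(1).$$

Given $\varepsilon\in(0,1)$, choose $K_j$ so that these integrals and the sup norms of $F_j,M_j$ are at most $\varepsilon2^{-j}$. Glue the blocks, and put $M=\sum_jM_j(\cdot/R_j)$. The integral above is a dilation-invariant seminorm, so $F,M\in\mathsf{DMO}_1$. Finally, $MDu=F$ and $\|M\|_\infty\le\varepsilon$. ∎

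### 6.3 Proof of Theorem 4, part 2

Let $b(\xi)=|\xi|^{p-2}\xi$ and $\mathbb L=Db(e_1)=\operatorname{diag}(p-1,1)$. Put $h=\frac12(x_1^2-(p-1)x_2^2)$, so that $\operatorname{tr}(\mathbb LD^2h)=0$.

Let $G=\zeta^{p-1}/(p-1)$. For $g=\zeta$ or $g=G$, and a constant $c_*$, put
$$U_g=h\,g(t)+c_*K^{-1}|x|^2g'(t).$$
Then
$$D^2U_g=g\,D^2h+K^{-1}g'S(x)+O(K^{-2}),$$
where $S=S_0+2c_*I$, and $S_0$ is smooth away from $0$, homogeneous of degree $0$, and independent of $g$ and $c_*$. Fix $c_*$ so that $\mu=\operatorname{tr}(\mathbb LS)$ has everywhere the strict sign of $2-p$.

The field $\Sigma=\mathbb LD\partial_1U_G-\operatorname{tr}(\mathbb LD^2U_G)e_1$ is divergence free, and
$$\Sigma=\zeta^{p-1}e_1+K^{-1}G'(\mathbb LSe_1-\mu e_1)+O(K^{-2}).$$
Define
$$\gamma=2\Big(\frac{\zeta\zeta'\mu}{(p-1)(2-p)}\Big)^{1/2},\qquad u_j=\partial_1U_\zeta+K^{-1/2}\ell\gamma\sin(x_1/\ell),\qquad F_j=b(Du_j)-\Sigma.$$
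The function $\gamma$ is smooth and supported in the annulus. We have
$$Du_j=\zeta e_1+K^{-1/2}\gamma\cos(x_1/\ell)e_1+K^{-1}\zeta'Se_1+O(K^{-2}),$$
so $u_j,F_j$ is a block for large $K$.

Expand $b$ to second order at $\zeta e_1$. Up to $O(K^{-3/2})$, the quadratic term is
$$\tfrac12(p-1)(p-2)\zeta^{p-3}K^{-1}\gamma^2\cos^2(x_1/\ell)\,e_1=-K^{-1}G'\mu\big(1+\cos(2x_1/\ell)\big)e_1.$$
Thus all nonoscillating terms of order $K^{-1}$ in $F_j$ cancel:
$$F_j=\Big[K^{-1/2}(p-1)\zeta^{p-2}\gamma\cos(x_1/\ell)-K^{-1}G'\mu\cos(2x_1/\ell)\Big]e_1+O(K^{-3/2}).$$
The amplitudes have gradients $O(e^K)$. Hence $F_j=\ell\,\partial_1k+O(K^{-3/2})$ with $|k|\le CK^{-1/2}$, and all terms are supported in $B_1$. From the definition of $F_j$, also $\operatorname{Lip}F_j\le CK^{-1/2}/\ell$.

Let $\varrho$ be a Littlewood–Paley kernel with Fourier support in an annulus, and $\varrho_r=r^{-2}\varrho(\cdot/r)$. The preceding bounds give
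$$\|\varrho_r*F_j\|_\infty\le\begin{cases}CK^{-1/2}r/\ell,&r\le\ell,\\[2pt] CK^{-1/2}\ell/r+CK^{-3/2}\min\{1,r^{-2}\},&r\ge\ell,\end{cases}$$
and $\sup_x\omega_2(F_j;x,r)\le CK^{-1/2}\min\{r/\ell,1,1/r\}$. Since $\log(1/\ell)=2K$, we obtain
$$\|F_j\|_\infty+\int_0^\infty\|\varrho_r*F_j\|_\infty\frac{dr}r\le CK^{-1/2}$$
and, for $s\ge2$,
$$\Big(\int_0^\infty\sup_x\omega_2(F_j;x,r)^s\frac{dr}r\Big)^{1/s}\le CK^{\frac1s-\frac12}.$$
Both left-hand sides are dilation invariant and subadditive, and the first dominates the $B^0_{\infty,1}$ norm up to a constant.

Choose $K_j$ so that both are at most $2^{-j}$ for all $s\ge2+1/j$. For each fixed $s>2$ this covers all but finitely many $j$, and the remaining terms are finite. Gluing the blocks completes the proof. ∎
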